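\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\balpha}{\boldsymbol\alpha}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[The Gauss Image Problem on flag manifolds]{The Gauss Image Problem and the Blaschke--Santal\'o inequality on flag manifolds}
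\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A40, 52A20, 22E46, 43A85, 49Q22}
\keywords{Gauss Image Problem, weak Aleksandrov condition, Blaschke--Santal\'o inequality, Furstenberg boundary, intertwining operator}

\begin{abstract}
We prove a sharp Blaschke--Santal\'o inequality on the manifold of full flags of every real semisimple Lie group, and show that the Poisson kernels are its only extremals. We also solve the Gauss Image Problem on these manifolds: when one measure is absolutely continuous and the other is arbitrary, the weak Aleksandrov condition is necessary and sufficient. The two results give a sharp entropy bound for the functional of the problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss Image Problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} asks when two measures $\mu$ and $\lambda$ on $S^{n-1}$ correspond to each other under the radial Gauss image of a convex body $L$. For uniform $\lambda$ this is Aleksandrov's problem on integral curvature. Semenov \cite{Sem} isolated a necessary condition, the weak Aleksandrov condition. For absolutely continuous $\lambda$ he proved it sufficient when $\mu$ is discrete and not concentrated on a closed hemisphere, and he conjectured that discreteness can be dropped. Both papers find the solution by maximizing
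\[
\int\log\rho_L\,d\mu+\int\log\rho_{L^*}\,d\lambda ,
\]
where $\rho_L$ is the radial function and $L^*$ the polar body. This is the dual of a transport problem \cite{Oliker,Bertrand}. For even measures, the sharp bound for the maximum in terms of entropy is a form of the Blaschke--Santal\'o inequality \cite{Kol,FGSZ}.

For origin-symmetric bodies the whole theory rests on the relation
\[
\rho_L(u)^n\,\rho_{L^*}(v)^n\,|u\cdot v|^n\le 1 .
\]
It defines polarity, and its cases of equality define the Gauss image. Moreover, $|u\cdot v|^{-n}$ is the density of the $SL_n(\R)$-invariant measure on pairs formed by a line and a transversal hyperplane. Every semisimple group has such a measure on its pairs of opposite flags. We show that it always carries the same theory, sharp inequality included.

Let $G$ be a connected noncompact real semisimple Lie group with finite center. Let $K$ be a maximal compact subgroup and $P$ a minimal parabolic subgroup. The \emph{flag manifold}, or Furstenberg boundary, is $X=G/P$. It has a unique $K$-invariant probability measure $\sigma$. For $a=hK\in G/K$, the \emph{Poisson kernel} $p_a$ is the density of $h_*\sigma$. Two flags are \emph{opposite} if they form a point of the unique open $G$-orbit in $X\times X$. The invariant measure of this orbit is
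\[
\frac{d\sigma(x)\,d\sigma(y)}{\Delta(x,y)},
\]
where $\Delta$ is continuous and symmetric, has maximum $1$, and vanishes exactly off the orbit.

For $G=SL_n(\R)$, the points of $X$ are the flags $E_1\subset\dots\subset E_{n-1}$ in $\R^n$, and
\begin{equation}\label{eq:sln}
\Delta(E,F)=\prod_{i=1}^{n-1}[E_i,F_{n-i}]^2 .
\end{equation}
Here $[\cdot,\cdot]$ is the volume spanned by orthonormal bases of the two subspaces. For $G=SO_0(d+1,1)$ we have $X=S^d$ and $\Delta=(|x-y|/2)^{2d}$. For $G=SU(n,1)$ we have $X=S^{2n-1}$ and $\Delta=(|1-x\cdot\bar y|/2)^{2n}$.

Our main result is the following.

\begin{thm}\label{main}
Let $f,g\colon X\to[0,\infty)$ be Borel functions such that
\begin{equation}\label{eq:adm}
f(x)\,g(y)\,\Delta(x,y)\le1\qquad\text{for all }x,y\in X .
\end{equation}
Then
\begin{equation}\label{eq:BS}
\int_X f\,d\sigma\int_X g\,d\sigma\le1 .
\end{equation}
More generally, for every $q>-\frac12$,
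\begin{equation}\label{eq:Ball}
\iint\Delta(x,y)^q\big(f(x)g(y)\big)^{1+q}\,d\sigma(x)\,d\sigma(y)\le\iint\Delta^q\,d\sigma\,d\sigma<\infty .
\end{equation}
For each $q$, equality holds if and only if $f=tp_a$ and $g=t^{-1}p_a$ almost everywhere, for some $a\in G/K$ and $t>0$.
\end{thm}

Thus a product measure dominated by the invariant measure has mass at most one. To connect this with the Gauss Image Problem we need the analogue of a convex body.

\begin{defi}
The \emph{polar} of a function $f\ge0$ on $X$ is
\[
f^*(y)=\Big(\sup_{x\in X}f(x)\Delta(x,y)\Big)^{-1}.
\]
A \emph{body} is a positive continuous function $f$ with $f^{**}=f$. We call $(x,y)$ a \emph{contact pair} of $f$ if $f(x)f^*(y)\Delta(x,y)=1$. The \emph{Gauss image} $\balpha_f(\omega)$ of $\omega\subset X$ consists of all $y$ that form a contact pair $(x,y)$ with some $x\in\omega$. We put $\lambda(f,\omega)=\lambda(\balpha_f(\omega))$.
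\end{defi}

For $G=SL_2(\R)$, the bodies are the functions $\rho_L^2$ of the origin-symmetric planar convex bodies. Up to a rotation by $\pi/2$, the polar and the Gauss image are the usual ones. The Poisson kernels correspond to ellipses, and \eqref{eq:BS} is Blaschke's inequality.

\smallskip
\noindent\textbf{The Gauss Image Problem on $X$.} \textit{For which Borel probability measures $\mu$ and $\lambda$ is there a body $f$ with $\mu=\lambda(f,\cdot)$, and when is it unique?}

\begin{defi}
The measure $\mu$ is \emph{weakly Aleksandrov related} to $\lambda$ if every nonempty closed $\omega\subset X$ admits an $\eps>0$ with
\[
\mu(\omega)\le\lambda(\omega_\eps),\qquad \omega_\eps=\{y:\max_{x\in\omega}\Delta(x,y)\ge\eps\}.
\]
\end{defi}

This is Semenov's condition with $\Delta$ in place of the scalar product. The counterpart of his conjecture holds on every $X$.

\begin{thm}\label{existence}
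Let $\mu,\lambda$ be Borel probability measures on $X$, with $\lambda\ll\sigma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu=\lambda(f,\cdot)$ for some body $f$;
\item[(b)] $\mu$ is weakly Aleksandrov related to $\lambda$;
\item[(c)] every point of $\supp\lambda$ is opposite to some point of $\supp\mu$.
\end{enumerate}
Every solution maximizes, among all bodies, the functional
\[
\Phi(f,\mu,\lambda)=\int\log f\,d\mu+\int\log f^*\,d\lambda .
\]
If $\lambda$ is positive on nonempty open sets, the solution is unique up to a constant factor.
\end{thm}

Write $\Ent(\mu)=\int\log(d\mu/d\sigma)\,d\mu$.

\begin{cor}\label{entropy}
If the probability measures $\mu,\lambda\ll\sigma$ have finite entropy, then
\[
\max_f\Phi(f,\mu,\lambda)=\min_\pi\int\log\frac1\Delta\,d\pi\le\Ent(\mu)+\Ent(\lambda),
\]
where $\pi$ runs over the couplings of $\mu$ and $\lambda$. Equality holds if and only if $\mu=\lambda=p_a\sigma$ for some $a$.
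\end{cor}

The case $G=SL_n(\R)$ also compares the flag quermassintegral of Dann, Paouris and Pivovarov \cite{DPP} with its dual. Below, $L|E_i$ is the orthogonal projection and $V_i$ is $i$-dimensional volume.

\begin{cor}\label{flags}
Every origin-symmetric convex body $L\subset\R^n$ satisfies
\[
\int_X\prod_{i=1}^{n-1}V_i(L\cap E_i)^2\,d\sigma(E)\ \int_X\prod_{i=1}^{n-1}V_i(L|E_i)^{-2}\,d\sigma(E)\le1,
\]
with equality exactly for ellipsoids.
\end{cor}

We turn to earlier work. For $SO_0(d+1,1)$, Theorem \ref{existence} concerns the far-field reflector problem, whose solution by optimal transport is known \cite{GO}; our proof of it is of the same kind. For that group \eqref{eq:BS}, without the equality cases, is a limit of the reversed Hardy--Littlewood--Sobolev inequality of Dou and Zhu \cite{DZ}. We know of no published version of Theorem \ref{main} for a simple group of any other type. Inequality \eqref{eq:Ball} is the analogue of Ball's inequality for $\int_L\int_{L^*}(x\cdot y)^2$, recently proved by B\"or\"oczky, Patsalos and Saroglou \cite{BPS}. Santal\'o inequalities for other costs are studied in \cite{KLR,LMR}. Only minimal parabolic subgroups are considered here, and we make no claim about Semenov's conjecture on the sphere itself.

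The main difficulty in Theorem \ref{main} is that $X$ offers no evident substitute for Steiner symmetrization or Minkowski addition. We use the integral operators with kernels $\Delta^{z-1/2}$ instead. These are Knapp--Stein intertwining operators, as are the cosine transforms of convex geometry \cite{OP}. After normalization they are unitary for imaginary $z$, and at $z=\frac12$ they reduce to averaging. Once they are weighted by $f^z$ and $g^z$, condition \eqref{eq:adm} excludes exponential growth, and the maximum principle applies. This use of analyticity is modelled on the scattering theory of Lax and Phillips \cite{LP}. Complex analysis enters the classical inequality in the proofs of Bianchi and Kelly \cite{BK} and Cordero-Erausquin \cite{CE}.

To pass from rank one to arbitrary rank, we split polarity into \emph{partial polarities} along the spheres that fiber $X$, in parallel with the product formula for intertwining operators \cite{Sch}. The same splitting shows that an extremal is proportional to a Poisson kernel on each of these spheres. Proposition \ref{gluing} then glues the pieces, much as the Jordan--von Neumann theorem recognizes an ellipsoid from its planar sections.

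\section{Preliminaries}

We use the standard structure theory \cite{Knapp,Hel}. Let $\fg=\fk\oplus\fs$ be the Cartan decomposition, $\theta$ the Cartan involution and $\langle\cdot,\cdot\rangle$ the Killing form. Write $G=KAN$, $P=MAN$, and $h\in K\exp(\mathsf H(h))N$ with $\mathsf H(h)\in\fa$. Let $\rho$ be the half-sum of the positive restricted roots, counted with multiplicity, and let $w_0$ be the longest element of the Weyl group. Put $o=K\in G/K$, $x_+=P\in X$ and $x_-=w_0x_+$. The flags opposite to $x_+$ are the points $nx_-$, $n\in N$. They form a set of full measure.

For $a=ho$ and $x=kx_+$ with $k\in K$, the \emph{Busemann map} is $B_a(x)=-\mathsf H(h^{-1}k)\in\fa$. It satisfies
\begin{equation}\label{eq:cocycle}
p_a=e^{2\rho(B_a)},\qquad B_{hb}(x)=B_b(h^{-1}x)+B_{ho}(x),\qquad B_{n\exp(H)o}(x_+)=H
\end{equation}
for $b\in G/K$, $n\in N$ and $H\in\fa$.

Let $\fn_x=\Ad(k)\fn$. Let $v_x\in\bigwedge^{\dim\fn}\fg$ represent $\fn_x$ and have length one for the scalar product $-\langle\cdot,\theta\cdot\rangle$. Set
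\[
\Delta(x,y)=|\langle v_x,v_y\rangle| .
\]
Then $\Delta$ is Lipschitz, $\Delta^2$ is smooth, and $\Delta\le1=\Delta(x_+,x_-)$. Since $h^{-1}v_x=\pm p_{ho}(x)^{-1}v_{h^{-1}x}$,
\begin{equation}\label{eq:rule}
\Delta(h^{-1}x,h^{-1}y)=p_{ho}(x)\,p_{ho}(y)\,\Delta(x,y).
\end{equation}
Comparing weights gives $\Delta(x_+,wx_+)=0$ for $w\ne w_0$. By the Bruhat decomposition, $\Delta$ is positive exactly on opposite pairs. By \eqref{eq:rule} it is the kernel described in the Introduction, and $p_a^*=p_a$.

\begin{lem}\label{twist}
\textup{(i)} Let $n\in N$ and $H\in\fa$. The differential of $\langle H,B_{no}\rangle$ at $x_+$ determines $\Ad(n)H$. In particular, $d\log p_{no}(x_+)$ determines $n$.

\textup{(ii)} For fixed $y$, the map $x\mapsto d_y\log\Delta(x,y)$ is injective on the flags opposite to $y$.
\end{lem}

\begin{proof}
For $Z\in\fk$ we have $B_{no}(\exp(tZ)x_+)=-\mathsf H(\exp(t\Ad(n^{-1})Z))$. Hence the derivative of $\langle H,B_{no}\rangle$ along $Z$ equals $-\langle\Ad(n)H-H,Z\rangle$. The vector $\Ad(n)H-H$ lies in $\fn$, and $\fn\cap\fk^\perp=0$. This proves the first assertion. The second follows because $\rho$ is regular.

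For (ii), take $y=x_+$ and $x=nx_-$. By \eqref{eq:rule}, the function $p_{no}\,\Delta(x,\cdot)$ is a multiple of $\Delta(x_-,n^{-1}\cdot)$, so it is maximal at $x_+$. Thus $d_y\log\Delta(x,y)=-d\log p_{no}(x_+)$, and (i) applies.
\end{proof}

The number $\sigma\{x:\Delta(x,y)<t\}$ does not depend on $y$ and tends to zero with $t$. Therefore, if a Borel function $f\ge0$ is not almost everywhere zero, then $f^*$ is bounded. If $f$ is also bounded, then $f^*$ is positive and Lipschitz. As for any polarity, $f\le f^{**}$ and $f^{***}=f^*$, so $f^*$ is then a body.

Let $\alpha$ be a simple restricted root and $s_\alpha$ its reflection. Let $G_\alpha$ be the rank one subgroup generated by the root spaces of $\pm\alpha$, and $P_\alpha$ the parabolic subgroup generated by $P$ and $G_\alpha$. The fibers of $X\to G/P_\alpha$ are called \emph{$\alpha$-panels}. The panel $G_\alpha x_+$ is the flag manifold of $G_\alpha$, a sphere. We carry its measure $\sigma_\alpha$, its kernel $\Delta_\alpha$ and its Poisson kernels to the other $\alpha$-panels by $K$. The measures $\sigma_\alpha$ are the conditional measures of $\sigma$. Any two flags are joined by a finite chain of panels.

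Let $e_\alpha\in\fa$ be orthogonal to $\ker\alpha$, with $2\rho(e_\alpha)=1$. On every $\alpha$-panel $\Pi$, the map $B=B_{ho}$ has the form
\begin{equation}\label{eq:panel}
B=c+\ell\,e_\alpha,\qquad c\in\ker\alpha\ \text{ constant},\qquad e^\ell\ \text{ a Poisson kernel of }\Pi .
\end{equation}
Moreover $h$, as a map from $h^{-1}\Pi$ to $\Pi$, satisfies
\begin{equation}\label{eq:panelrule}
h_*\sigma_\alpha=e^\ell\sigma_\alpha,\qquad \Delta_\alpha(h^{-1}x,h^{-1}y)=e^{\ell(x)+\ell(y)}\Delta_\alpha(x,y).
\end{equation}
To see this, take $\Pi=G_\alpha x_+$ and write $h=n'\exp(c)h_\alpha k$. Here $n'$ is in the unipotent radical of $P_\alpha$, $c\in\ker\alpha$, $h_\alpha\in G_\alpha$ and $k\in K$. The first two factors fix $\Pi$ pointwise, and $\rho$ agrees on $\R e_\alpha$ with the half-sum for $G_\alpha$. So $e^\ell$ is the Poisson kernel of $h_\alpha$. The same decomposition shows that $h$ pushes Poisson kernels of $h^{-1}\Pi$, viewed as densities, to Poisson kernels of $\Pi$.

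\section{Weak Aleksandrov Condition}

Let $f$ be a body. On its contact pairs $\Delta$ is bounded below by a positive constant. Hence
\[
-\log f^*(y)=\max_x\big(\log f(x)+\log\Delta(x,y)\big)
\]
is locally the maximum of a family bounded in $C^2$. It is therefore semiconvex, and differentiable almost everywhere. At a point $y$ of differentiability, every contact pair $(x,y)$ satisfies
\begin{equation}\label{eq:grad}
d_y\log\Delta(x,y)=-d\log f^*(y).
\end{equation}
By Lemma \ref{twist} there is exactly one such $x$, which we denote by $T_f(y)$. Thus, for $\lambda\ll\sigma$, the set function $\lambda(f,\cdot)$ is the image of $\lambda$ under $T_f$.

\begin{proof}[Proof of Theorem \ref{existence}]
The lower bound on $\Delta$ just mentioned gives $\balpha_f(\omega)\subset\omega_\eps$ for small $\eps$, so (a) implies (b). If (b) holds, take $\omega=\supp\mu$. The closed set $\omega_\eps$ then has full $\lambda$-measure, and (c) follows.

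Assume (c). By compactness there are $b>0$ and finitely many open sets $U_i,V_i$ such that $\mu(U_i)>0$, the $V_i$ cover $\supp\lambda$, and $\Delta\ge b$ on $U_i\times V_i$. Since $\lambda\ll\sigma$, we can choose $t\in(0,1)$ with
\[
\lambda\{y:\Delta(x,y)<t\}<\min_i\mu(U_i)\qquad\text{for all }x .
\]
Fix $0<\eps<tb$ and consider the continuous cost $C=-\log\max(\Delta,\eps)\ge0$. Kantorovich duality \cite[Theorem 5.10]{Vil} gives a coupling $\pi$ and continuous functions $\varphi$ on $\supp\mu$ and $\psi$ on $\supp\lambda$ such that
\[
\varphi(x)-\psi(y)\le C(x,y),\qquad\text{with equality on }\supp\pi .
\]
Normalize so that $\max\varphi=\varphi(x_*)=0$. On $\supp\pi$ we have $\varphi(x)\ge\psi(y)\ge\log\Delta(x_*,y)$. Hence $\mu\{\varphi<\log t\}<\min_i\mu(U_i)$, and each $U_i$ contains a point at which $\varphi\ge\log t$. It follows that $\psi\ge\log(tb)$ on $\supp\lambda$. On $\supp\pi$ we get $C\le-\log(tb)<-\log\eps$, so $C=-\log\Delta$ there.

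Let $g=e^{-\psi}$ on $\supp\lambda$ and $g=0$ elsewhere, and put $f=g^*$. This is a body with $f^*\ge g$, and $f\ge e^\varphi$ on $\supp\mu$. So $\supp\pi$ consists of contact pairs. Therefore $x=T_f(y)$ for $\pi$-almost every $(x,y)$, which proves (a).

For every body $f$ and every coupling $\pi$,
\begin{equation}\label{eq:dual}
\Phi(f,\mu,\lambda)\le\int\log\frac1\Delta\,d\pi ,
\end{equation}
with equality exactly when $\pi$ is carried by the contact pairs of $f$. A solution $f$ attains equality with $\pi=(T_f,\mathrm{id})_*\lambda$. So $f$ is a maximizer, and this $\pi$ is a minimizer.

If $f_1,f_2$ are solutions, the coupling of $f_1$ is thus carried by the contact pairs of $f_2$. By \eqref{eq:grad}, the differentials of $\log f_1^*$ and $\log f_2^*$ agree $\lambda$-almost everywhere. When $\lambda$ has full support, they agree on a dense set. The differential of a semiconvex function is continuous on its domain, so they agree wherever both exist. As $X$ is connected, $f_1^*/f_2^*$ is constant, and so is $f_1/f_2$.
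\end{proof}

\section{Estimates in Rank One}

For real $z>0$ put
\begin{equation}\label{eq:S}
S_zu(y)=\frac1{c(z)}\int_X\Delta(x,y)^{z-1/2}u(x)\,d\sigma(x),\qquad c(z)=\int_X\Delta(x,y)^{z-1/2}\,d\sigma(x).
\end{equation}
In particular, $S_{1/2}u$ is the constant $\int u\,d\sigma$.

In this section $G$ has real rank one. We identify $X$ with the unit sphere of $\fs$, so that $\Delta(x,-x)=1$. For $Y\in\fs$ and a constant $\kappa>0$,
\begin{equation}\label{eq:linear}
\log p_{\exp(Y)o}(x)=\kappa\langle Y,x\rangle+O(|Y|^2),\qquad \max_x\log p_{\exp(Y)o}(x)=\kappa|Y| .
\end{equation}
Let $m$ and $m'$ be the multiplicities of the roots $\alpha$ and $2\alpha$, and put $r=m/2+m'$. We need the classical computation of the spectrum of $S_z$; see \cite{JW,Joh} and \cite[Chapter III, \S11]{Hel}.

\begin{thm}[Kostant, Johnson and Wallach]\label{spectrum}
The integral $c(z)$ is finite for $z>0$. The space $L^2(X)$ is an orthogonal sum of spaces $\mathcal H_{ij}$, indexed by certain pairs of integers $i\ge j\ge0$. The space $\mathcal H_{ij}$ consists of spherical harmonics of degree $i+j$, and $S_z$ acts on it by the scalar
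\[
\prod_{s=0}^{i-1}\frac{r+2s-2rz}{r+2s+2rz}\ \prod_{s=0}^{j-1}\frac{\frac m2+1+2s-2rz}{\frac m2+1+2s+2rz}.
\]
\end{thm}

We use these scalars to define $S_z$ for all $\re z\ge0$. Each factor has modulus at most one there. So $S_z$ is a contraction of $L^2(X)$, strongly continuous in $z$ and holomorphic for $\re z>0$. Also $S_0=I$, and $S_{-z}S_z=I$ for imaginary $z$.

\begin{lem}\label{contraction}
Let $\varphi,\psi$ be continuous real functions with $\psi(y)\ge\varphi(x)+\log\Delta(x,y)$ for all $x,y$. Then $e^{-z\psi}S_ze^{z\varphi}$ is a contraction of $L^2(X)$ whenever $\re z\ge0$.
\end{lem}

\begin{proof}
Fix unit vectors $u,v\in L^2(X)$ and let
\[
F(z)=\int e^{-z\psi}S_z(e^{z\varphi}u)\,\bar v\,d\sigma .
\]
This function is continuous for $\re z\ge0$ and holomorphic in the interior. It satisfies $|F(z)|\le e^{C\re z}$ for some $C$. For real $z\ge\frac12$, the kernel of the operator is
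\[
c(z)^{-1}\big(e^{\varphi(x)-\psi(y)}\Delta(x,y)\big)^{z-1/2}e^{(\varphi(x)-\psi(y))/2}\le C'/c(z).
\]
Since $\max\Delta=1$, we have $c(z)^{1/z}\to1$ as $z\to+\infty$.

Hence, for each $\eps>0$, the function $e^{-\eps z}F(z)$ is bounded on the positive real axis and on the imaginary axis. It is of exponential type, so the Phragm\'en--Lindel\"of theorem bounds it in both quadrants. A bounded holomorphic function in a half-plane is bounded by its boundary values, so $|e^{-\eps z}F(z)|\le1$. Let $\eps\to0$.
\end{proof}

The next lemma identifies the positive functions that these contractions can fix.

\begin{lem}\label{rigidity}
Let $\varphi,\psi,u$ be continuous real functions, with $u>0$. Suppose that
\begin{equation}\label{eq:fixed}
S_z(e^{z\varphi}u)=e^{z\psi}u\qquad\text{for }\re z\ge0 .
\end{equation}
Then $p=u^2/\int u^2\,d\sigma$ is a Poisson kernel, and for some constant $C$,
\[
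\varphi=C+\log p,\qquad\psi=C-\log p .
\]
\end{lem}

\begin{proof}
We may assume $u=\sqrt p$. At $z=\frac12$ the left side of \eqref{eq:fixed} is constant, so $\psi=C-\log p$. For imaginary $z$ we can invert $S_z$ and obtain
\[
S_z(e^{-z\psi}u)=e^{-z\varphi}u .
\]
Both sides are holomorphic for $\re z>0$ and continuous up to the boundary, so this identity holds in the half-plane. At $z=\frac12$ it gives $\varphi=C'+\log p$. Now \eqref{eq:fixed} at $z=\frac12$ and $\int p\,d\sigma=1$ give $C'=C$. Thus
\begin{equation}\label{eq:self}
S_z\big(p^{1/2+z}\big)=p^{1/2-z}\qquad(z>0).
\end{equation}
By \eqref{eq:rule}, this property is preserved when $p$ is replaced by the density of $h_*(p\sigma)$, $h\in G$.

The function $a\mapsto\int p^{-1/r}p_a^{1+1/r}\,d\sigma$ is proper on $G/K$, because the measures $p_a\sigma$ concentrate as $a\to\infty$. After translating $p$, we may assume that it is minimal at $o$. By \eqref{eq:linear}, $p^{-1/r}$ is then orthogonal to the linear functions.

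Take $z=\frac12+\frac1r$ in \eqref{eq:self}. The scalars of Theorem \ref{spectrum} vanish there for $i\ge2$, so $p^{-1/r}$ is a sum of harmonics of degree at most two. It has no component of degree one. Hence $p$ is even.

Finally, take $z$-th roots in \eqref{eq:self} and let $z\to+\infty$. We get $\max_xp(x)\Delta(x,y)=1/p(y)$. The choice $x=-y$ gives $p(y)^2\le1$. Since $\int p\,d\sigma=1$, we conclude that $p=1$. So the original density was a Poisson kernel.
\end{proof}

\section{Partial Polarities and Busemann Maps}

Now $G$ has arbitrary rank. Fix a reduced word $w_0=s_1\cdots s_l$, where $s_j=s_{\alpha_j}$. Put
\[
\nu_0=2\rho,\qquad\nu_j=s_j\nu_{j-1},\qquad k_j=\nu_{j-1}(e_{\alpha_j})=2\rho(s_1\cdots s_{j-1}e_{\alpha_j}).
\]
Then $\nu_l=-2\rho$ and $k_1=1$. All $k_j$ are positive, because $s_1\cdots s_{j-1}\alpha_j$ is a positive root.

A \emph{gallery} is a sequence $x_0,\dots,x_l$ in which $x_{j-1}$ and $x_j$ are distinct points of one $\alpha_j$-panel. By the Bruhat decomposition, the galleries are exactly the $G$-translates of the sequence $x_j=s_1\cdots s_jx_+$. In particular, the pairs of their endpoints are exactly the opposite pairs. Let $S^\alpha_z$ be the operator on $L^2(X)$ that acts on each $\alpha$-panel as the rank one operator $S_z$.

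Part (ii) of the following lemma is the product formula of Gindikin--Karpelevich and Schiffmann \cite{Sch}. We prove it together with (i).

\begin{lem}\label{factor}
\textup{(i)} Every gallery satisfies $\prod_{j=1}^l\Delta_{\alpha_j}(x_{j-1},x_j)^{k_j}=\Delta(x_0,x_l)$.

\textup{(ii)} For real $z>0$, the integral $c(z)$ in \eqref{eq:S} is finite and $S_z=S^{\alpha_l}_{k_lz}\cdots S^{\alpha_1}_{k_1z}$.
\end{lem}

\begin{proof}
Let $h\in G$ and $B=B_{ho}$. Let $\ell_j$ be the function in \eqref{eq:panel} for the $j$-th panel of a gallery. Then
\begin{align*}
k_j\big(\ell_j(x_{j-1})+\ell_j(x_j)\big)&=\nu_{j-1}(B(x_{j-1}))-\nu_j(B(x_j)),\\
\ell_j(x_j)-\ell_j(x_{j-1})&=2\rho\big(B(x_j)-B(x_{j-1})\big).
\end{align*}
Summing over $j$, with $b=\log p_{ho}$, we get
\begin{equation}\label{eq:tele}
\begin{split}
\sum_jk_j\big(\ell_j(x_{j-1})+\ell_j(x_j)\big)&=b(x_0)+b(x_l),\\
\sum_j\big(\ell_j(x_j)-\ell_j(x_{j-1})\big)&=b(x_l)-b(x_0).
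\end{split}
\end{equation}
By \eqref{eq:rule}, \eqref{eq:panelrule} and the first line, both sides of (i) change by the same factor under $h^{-1}$. Both equal $1$ on the gallery $s_1\cdots s_jx_+$. This proves (i).

Let $\Gamma$ be the law of the random gallery in which $x_0$ has law $\sigma$ and $x_j$ is uniform in the $\alpha_j$-panel of $x_{j-1}$. Write $\Delta_j=\Delta_{\alpha_j}(x_{j-1},x_j)$. Let $\eta$ be the image of $\prod_j\Delta_j^{(k_j-1)/2}\,\Gamma$ under the endpoint map. It is finite by Theorem \ref{spectrum}. By \eqref{eq:panelrule} and \eqref{eq:tele}, pushing it forward by $h$ multiplies it by the exponential of
\[
b(x_0)+\sum_j\ell_j(x_j)+\sum_j\frac{k_j-1}2\big(\ell_j(x_{j-1})+\ell_j(x_j)\big)=b(x_0)+b(x_l).
\]
So $\eta/\Delta$ is an invariant Radon measure on the open orbit. Therefore $\eta$ is a multiple of $\sigma\otimes\sigma$.

By (i), the image of the finite measure $\prod_j\Delta_j^{k_jz-1/2}\,\Gamma$ is then a multiple of $\Delta^{z-1/2}\,\sigma\otimes\sigma$. Hence $c(z)<\infty$, and the two operators in (ii) are proportional. Both fix the constants, so they are equal.
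\end{proof}

Let $f$ be a body. We define its \emph{partial polars}, in logarithmic form, by $\varphi_0=\log f$ and
\begin{equation}\label{eq:partial}
\varphi_j(y)=\max_x\big(\varphi_{j-1}(x)+k_j\log\Delta_{\alpha_j}(x,y)\big),
\end{equation}
where $x$ runs over the $\alpha_j$-panel of $y$. These functions are continuous, and Lemma \ref{factor}(i) says that
\begin{equation}\label{eq:last}
\varphi_l=-\log f^* .
\end{equation}

For the equality cases we need to know that \eqref{eq:panel} characterizes Busemann maps.

\begin{prop}\label{gluing}
Let $B\colon X\to\fa$ be smooth and of the form \eqref{eq:panel} on every $\alpha$-panel, for every simple root $\alpha$. Then $B=B_a$ for some $a\in G/K$.
\end{prop}

\begin{proof}
The formula $(hB)(x)=B(h^{-1}x)+B_{ho}(x)$ defines an action of $G$ on the maps satisfying the hypothesis, and $hB_a=B_{ha}$. We may therefore translate $B$ freely.

\textit{Step 1: for each $x$ there is $a(x)\in G/K$ such that $B-B_{a(x)}$ and its differential vanish at $x$.}

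On an $\alpha$-panel, $e^\ell$ is the Poisson kernel of a point of the associated rank one symmetric space. The geodesic symmetry at that point induces an involution of the panel without fixed points. Together these give an involution $\tau_\alpha$ of $X$, which depends equivariantly on $B$.

For $Z\in\fg$ let $D_Z=\frac d{dt}\big|_{t=0}\exp(tZ)B$. On an $\alpha$-panel, $D_Z=\dot c+\dot\ell\,e_\alpha$, where $\dot c\in\ker\alpha$ and $\dot\ell$ is the velocity of a curve of logarithms of Poisson kernels. Move the initial kernel to the constant $1$. Then $\tau_\alpha$ becomes $x\mapsto-x$, and $\dot\ell$ becomes linear by \eqref{eq:linear}. So $\dot\ell\circ\tau_\alpha=-\dot\ell$, that is,
\begin{equation}\label{eq:reflect}
D_Z(\tau_\alpha x)=s_\alpha D_Z(x).
\end{equation}

Given $x$, consider the gallery $x_0=x$, $x_j=\tau_{\alpha_j}x_{j-1}$. Its endpoints are opposite, so after a translation $x=x_+$ and $x_l=x_-$. A further translation by an element of $A$ gives $B(x_+)=0$.

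Let $Z\in\theta\fn=\fn_{x_-}$. Then $\exp(tZ)$ fixes $x_-$ and $B_{\exp(tZ)o}(x_-)=0$, so $D_Z(x_-)=0$. By \eqref{eq:reflect}, $D_Z(x_+)=0$. The derivative of $B_{\exp(tZ)o}(x_+)$ at $t=0$ also vanishes, since $Z\in\fk+\fn$. Hence $dB$ vanishes on the tangent vector $Z\cdot x_+$. These vectors span the tangent space, so $dB(x_+)=0$ and we can take $a(x)=o$.

\textit{Step 2: $a(x)=a(x')$ if $x$ and $x'$ lie in one $\alpha$-panel $\Pi$.}

We may assume $a(x)=o$ and $x'=x_+$. On $\Pi$ we then have $c=0$, and $\ell$ and $d\ell$ vanish at $x$. By \eqref{eq:cocycle} and Lemma \ref{twist}(i) for $G_\alpha$, this forces $\ell=0$. So $B=0$ on $\Pi$. In particular $a(x_+)=no$ for some $n\in N$.

For $H\in\ker\alpha$, the function $\langle H,B\rangle$ is constant on all $\alpha$-panels, so it descends to $G/P_\alpha$. Its differential vanishes at $x$, and hence at $x_+$. Lemma \ref{twist}(i) gives $\Ad(n)H=H$. Thus $n$ centralizes $\ker\alpha$, which means $n\in G_\alpha$. Along $\Pi$, the differential of $B_{no}$ at $x_+$ equals that of $B$, which is zero. Lemma \ref{twist}(i) for $G_\alpha$ now gives $n=1$.

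Since panels connect any two flags, $a(x)=a$ is constant. Hence $B(x)=B_a(x)$ for all $x$.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that neither function vanishes almost everywhere. Then both are bounded, since $g\le f^*$ and $f\le g^*$. Replacing $(f,g)$ by $(f^{**},f^*)$ increases the left side of \eqref{eq:Ball}, and does so strictly unless both functions are unchanged almost everywhere. So let $f$ be a body and $g=f^*$.

\textit{The inequality.} With the partial polars \eqref{eq:partial}, put
\[
R_j(z)=e^{-z\varphi_j}\,S^{\alpha_j}_{k_jz}\,e^{z\varphi_{j-1}},\qquad\re z\ge0 .
\]
Apply Lemma \ref{contraction} on each $\alpha_j$-panel to $\varphi_{j-1}/k_j$ and $\varphi_j/k_j$. It shows that $R_j(z)$ is a contraction of $L^2(X)$. It is strongly continuous in $z$ and holomorphic for $\re z>0$, and $R_j(0)=I$. By Lemma \ref{factor}(ii) and \eqref{eq:last},
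\begin{equation}\label{eq:product}
R_l(z)\cdots R_1(z)=g^z\,S_z\,f^z\qquad(z>0).
\end{equation}
Take $z=q+\frac12$, apply this operator to $\sqrt f$ and pair the result with $\sqrt g$. We obtain
\[
\iint\Delta^q\big(f(x)g(y)\big)^{1+q}\,d\sigma\,d\sigma\le\Big(\int f\,d\sigma\int g\,d\sigma\Big)^{1/2}\iint\Delta^q\,d\sigma\,d\sigma .
\]
For $q=0$ this gives \eqref{eq:BS}, and then \eqref{eq:Ball} follows for every $q>-\frac12$. We also see that equality for some $q$ implies equality in \eqref{eq:BS}.

\textit{The equality cases.} By \eqref{eq:rule}, the pairs $(tp_a,t^{-1}p_a)$ give equality for all $q$. Conversely, suppose that $\int f\,d\sigma=\int g\,d\sigma=1$, and let $u=\sqrt f$. By \eqref{eq:product},
\[
R_l(\tfrac12)\cdots R_1(\tfrac12)\,u=\sqrt g .
\]
So each of the maps $z\mapsto R_j(z)\cdots R_1(z)u$, which take values in the unit ball of $L^2(X)$, has norm one at $z=\frac12$. By the maximum principle in Hilbert space these maps are constant. At $z=0$ they equal $u$. Hence $g=f$ and
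\begin{equation}\label{eq:each}
R_j(z)u=u\qquad\text{for all $j$ and all }\re z\ge0 .
\end{equation}
Taking $z=\frac52$ in \eqref{eq:product} gives $f^{-2}=S_{5/2}(f^3)$. Since $\Delta^2$ is smooth, so is $f$.

For large real $z$ both sides of \eqref{eq:each} are continuous on $X$. So the identity holds on every $\alpha_j$-panel, first for those $z$ and then, by analytic continuation, for $\re z\ge0$. Lemma \ref{rigidity} therefore applies on every such panel to $\varphi_{j-1}/k_j$, $\varphi_j/k_j$ and $u$. All this holds for any reduced word. Such a word may begin with any $s_\alpha$, and with any $s_\alpha s_\beta$ where $\beta\ne\alpha$.

For a simple root $\alpha$ let
\[
\ell_\alpha(x)=\log f(x)-\log\int f\,d\sigma_\alpha,
\]
where the integral is over the $\alpha$-panel of $x$. Choose a word that begins with $s_\alpha$. The case $j=1$ shows that $e^{\ell_\alpha}$ is a Poisson kernel on each $\alpha$-panel, and that
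\[
\varphi_1=\log f-2\ell_\alpha .
\]
Now let the word begin with $s_\alpha s_\beta$, so that $k_2=1-2\alpha(e_\beta)/\alpha(e_\alpha)$. The case $j=2$ shows that $\varphi_1-k_2\ell_\beta$ is constant on $\beta$-panels. So is $\log f-\ell_\beta$. Subtracting, we find that
\begin{equation}\label{eq:cartan}
\alpha(e_\alpha)\,\ell_\alpha-\alpha(e_\beta)\,\ell_\beta\quad\text{is constant on every $\beta$-panel.}
\end{equation}

The simple roots form a basis of $\fa^*$, so the equations $\alpha(B)=\alpha(e_\alpha)\ell_\alpha$ define a smooth map $B\colon X\to\fa$. By \eqref{eq:cartan}, $B-\ell_\beta e_\beta$ is constant on every $\beta$-panel, and its values lie in $\ker\beta$. Proposition \ref{gluing} gives $B=B_a$ for some $a$. Since $2\rho(e_\beta)=1$, the function $\log f-2\rho(B_a)$ is constant on all panels, and hence on $X$. Both $f$ and $p_a$ have integral one. Therefore $f=g=p_a$.
\end{proof}

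\begin{proof}[Proof of Corollary \ref{entropy}]
Since $\sigma(\supp\mu)>0$, condition (c) of Theorem \ref{existence} holds. Let $f$ be a solution. It gives equality in \eqref{eq:dual}, so both the maximum and the minimum equal $\Phi(f,\mu,\lambda)$. By Jensen's inequality,
\[
\Phi(f,\mu,\lambda)\le\Ent(\mu)+\Ent(\lambda)+\log\Big(\int f\,d\sigma\int f^*\,d\sigma\Big),
\]
with equality only if $\mu$ and $\lambda$ are proportional to $f\sigma$ and $f^*\sigma$. Theorem \ref{main} now gives the bound, and shows that equality forces $\mu=\lambda=p_a\sigma$. For these measures the body $p_a$ attains the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flags}]
Put
\[
f(E)=\prod_iV_i(L\cap E_i)^2,\qquad g(F)=\prod_iV_i(L|F_{n-i}^\perp)^{-2}.
\]
Projection from $E_i$ to $F_{n-i}^\perp$ multiplies volume by $[E_i,F_{n-i}]$. By \eqref{eq:sln}, condition \eqref{eq:adm} holds, and \eqref{eq:BS} is the claim.

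The Poisson kernels of $SL_n(\R)$ are, up to constant factors, the functions $\prod_iV_i(\mathcal E\cap E_i)^2$ of the centered ellipsoids $\mathcal E$. If $L$ is an ellipsoid, then $f=tp_a$ and $g=t^{-1}p_a$, so equality holds. Conversely, equality implies that $\prod_iV_i(L\cap E_i)/V_i(\mathcal E\cap E_i)$ is constant for some $\mathcal E$. Varying $E_1$ alone shows that $\rho_L/\rho_{\mathcal E}$ is constant on every plane through the origin. So $L$ is a dilate of $\mathcal E$.
\end{proof}

A Poisson kernel solves the Gauss Image Problem for its own pair of measures $f\sigma$ and $f^*\sigma$. This is the Euler--Lagrange equation of \eqref{eq:BS}; for convex bodies it is the equation of elliptic affine spheres. Our argument classifies the maximizers only. We expect that there are no other critical points.

\begin{conj}
Let $f$ be a body, and let $\mu$ and $\lambda$ be the probability measures proportional to $f\sigma$ and $f^*\sigma$. If $\mu=\lambda(f,\cdot)$, then $f$ is a multiple of a Poisson kernel.
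\end{conj}

\begin{thebibliography}{99}

\bibitem{Bertrand} J. Bertrand, \emph{Prescription of Gauss curvature using optimal mass transport}, Geom. Dedicata \textbf{183} (2016).

\bibitem{BK} G. Bianchi and M. Kelly, \emph{A Fourier analytic proof of the Blaschke--Santal\'o inequality}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem{GIP} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, \emph{The Gauss image problem}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem{BPS} K. J. B\"or\"oczky, K. Patsalos and C. Saroglou, \emph{On Ball's conjectured Santal\'o type inequality}, arXiv:2602.20325.

\bibitem{CE} D. Cordero-Erausquin, \emph{Santal\'o's inequality on $\mathbb C^n$ by complex interpolation}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002).

\bibitem{DPP} S. Dann, G. Paouris and P. Pivovarov, \emph{Affine isoperimetric inequalities on flag manifolds}, arXiv:1902.09076.

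\bibitem{DZ} J. Dou and M. Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. (2015).

\bibitem{FGSZ} M. Fradelizi, N. Gozlan, S. Sadeghi and S. Zugmeyer, \emph{Transport-entropy and functional forms of Blaschke--Santal\'o inequalities}, Rev. Mat. Iberoam. \textbf{40} (2024).

\bibitem{GO} W. Gangbo and V. Oliker, \emph{Existence of optimal maps in the reflector-type problems}, ESAIM Control Optim. Calc. Var. \textbf{13} (2007).

\bibitem{Hel} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem{Joh} K. D. Johnson, \emph{Composition series and intertwining operators for the spherical principal series. II}, Trans. Amer. Math. Soc. \textbf{215} (1976).

\bibitem{JW} K. D. Johnson and N. R. Wallach, \emph{Composition series and intertwining operators for the spherical principal series. I}, Trans. Amer. Math. Soc. \textbf{229} (1977).

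\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kol} A. V. Kolesnikov, \emph{Mass transportation functionals on the sphere with applications to the logarithmic Minkowski problem}, Mosc. Math. J. \textbf{20} (2020).

\bibitem{KLR} A. V. Kolesnikov, G. V. Livshyts and L. Rotem, \emph{Blaschke--Santal\'o inequalities with respect to costs}, arXiv:2610.19085.

\bibitem{LMR} D. Langharst, A. Malliaris and M. Roysdon, \emph{On cost-induced Santal\'o-type inequalities in Polish measure spaces}, arXiv:2609.01460.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.

\bibitem{OP} G. \'Olafsson and A. Pasquale, \emph{The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\mathbb K)$}, Adv. Math. \textbf{229} (2012).

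\bibitem{Oliker} V. Oliker, \emph{Embedding $S^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$}, Adv. Math. \textbf{213} (2007).

\bibitem{Sch} G. Schiffmann, \emph{Int\'egrales d'entrelacement et fonctions de Whittaker}, Bull. Soc. Math. France \textbf{99} (1971).

\bibitem{Sem} V. Semenov, \emph{The Gauss Image Problem with weak Aleksandrov condition}, arXiv:2210.16778.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
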